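\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{Id}

\title[Isoperimetry for connected matrix spaces]{Almost invariant subspaces and isoperimetry for connected matrix spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an isoperimetric inequality that holds for every generating set of the algebra of $n\times n$ matrices over a perfect field $F$, uniformly over all of its amplifications.
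If a subspace of $F^n\otimes F^m$ gains $b$ dimensions under the generators, then it is within $n(4+\log_2 n)b$ dimensions of an invariant subspace, whatever the value of $m$ and the number of generators.
The elementary bound is quadratic in $n$, and no coefficient smaller than $\lfloor n/2\rfloor$ is possible.
As consequences we obtain rank estimates for almost commuting operators and for products of connected quantum graphs.
The proof constructs a matrix of rank one that moves the subspace by at most $b\log_2 n$ dimensions.
\end{abstract}

\maketitle

\section{Introduction}
A linear space of matrices can be treated as a graph in which subspaces take the place of sets of vertices. This is the point of view behind dimension expanders \cite{LZ,LQWWZ} and the quantum graphs of information theory \cite{DSW}, and such a graph is called connected when it generates the full matrix algebra \cite{CDS}. For ordinary graphs, connectedness alone gives an isoperimetric inequality. If a set of vertices in a disjoint union of copies of a connected $n$-vertex graph has $b$ outside neighbors, then it differs from a union of whole copies in at most $nb/2$ vertices, as one sees by looking at each copy separately. A subspace of $F^n\otimes F^m$ need not split along the copies of $F^n$, so this reasoning has no linear counterpart. This paper asks how far a subspace that gains $b$ dimensions can be from an invariant one. A routine argument gives $(n^2-1)b$, and we know of no better bound in the literature. We obtain
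\[
n(4+\log_2 n)\,b,
\]
which is optimal up to the logarithm.

The closest earlier work concerns the diameter of a connected matrix space, better known as its length. Paz \cite{Paz} conjectured that the length is at most $2n-2$. After bounds of order $n^{3/2}$ by Pappacena \cite{Pappacena} and of order $n\log n$ by Shitov \cite{Shitov}, the bound $(3/\sqrt2)n-2$ was proved by Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA}. These results count the steps needed to reach an invariant subspace, whereas we have to count the dimensions gained or lost on the way. Almost invariant subspaces are also studied by Kazhdan and Polishchuk \cite{KP}, under a hypothesis on all elements of a group. Our hypothesis involves only the generators. We borrow three ideas. Descending to rank one by repeatedly halving the rank goes back to \cite{Pappacena,Shitov}, the coefficient of the highest pole of a resolvent is used in \cite[Section 4.3]{VGSA}, and subspaces are compared through their leading terms in \cite{DS}. The new ingredient is Lemma \ref{lem:stream}. A word of length $\tau$ can move a subspace by $\tau b$ dimensions, but the lemma shows that the word needed at each halving step can be chosen to cost only $b$, however long it is.

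Section \ref{sec:definitions} contains the definitions, the quadratic bound and the basic examples. In Section \ref{sec:displacement} we construct an operator of rank one that moves a given subspace very little. In Section \ref{sec:inequality} we deduce the isoperimetric inequality, and we show that the logarithm can be dropped when, for instance, some linear combination of the generators has a simple eigenvalue. Section \ref{sec:applications} treats commutators and products. We do not know whether the logarithm can always be dropped, and we do not improve the bounds on Paz's conjecture.

\section{Definitions}\label{sec:definitions}
Throughout, $V$ is a vector space of dimension $n\ge2$ over a field $F$, and $W$ is an arbitrary finite-dimensional vector space over $F$. An operator $T$ on $V$, or on a subspace of $V$, is identified with $T\otimes\id_W$. Products of linear spaces are understood as spans of products, and $\cS^0=F\cdot\id$.

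\begin{definition}[{cf.\ \cite[Definition 3.1]{CDS}}]
A linear subspace $\cS\subseteq\End(V)$ containing $\id$ is \emph{connected} if $\cS^k=\End(V)$ for some $k$.
\end{definition}

We do not require $\cS$ to be self-adjoint, so the span of $\id$ and any generating set of $\End(V)$ is connected. If $\cS$ is connected, the $\cS$-invariant subspaces of $V\otimes W$ are exactly the subspaces $V\otimes W_0$ with $W_0\subseteq W$. Connectedness is preserved by transposition and by extension of scalars.

\begin{definition}
The \emph{boundary} of a subspace $U\subseteq V\otimes W$ is the number
\[
\partial U=\dim \cS U-\dim U.
\]
The \emph{distance} between two subspaces is
\[
d(U,U_0)=\dim(U+U_0)-\dim(U\cap U_0),
\]
and we write $\Delta(U)=\min\{d(U,V\otimes W_0)\mid W_0\subseteq W\}$.
\end{definition}

The function $d$ is a metric, and $\Delta(U)$ is the distance from $U$ to the nearest invariant subspace. Here is the estimate that we want to improve.

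\begin{proposition}\label{prop:quadratic}
If $\cS$ is connected, then every subspace $U\subseteq V\otimes W$ contains an invariant subspace of codimension at most $(n^2-1)\partial U$ in $U$.
\end{proposition}

\begin{proof}
No proper subspace of $\End(V)$ containing $\id$ is stable under left multiplication by $\cS$. Hence $\End(V)$ has a basis $w_1=\id,w_2,\dots,w_{n^2}$ in which each $w_i$ with $i\ge2$ belongs to $\cS w_j$ for some $j<i$. Put $U_i=\{x\in U\mid w_1x,\dots,w_ix\in U\}$. Since $w_iU_{i-1}\subseteq\cS U$, the codimension of $U_i$ in $U_{i-1}$ is at most $\partial U$. The last space $U_{n^2}$ is invariant.
\end{proof}

\begin{remark}
Proposition \ref{prop:quadratic} is sharp as stated, for every connected $\cS$. In $V\otimes V^*=\End(V)$ the operators of trace zero form a subspace with boundary $1$ that contains no nonzero invariant subspace. Any improvement must therefore allow the invariant subspace to leave $U$.
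\end{remark}

\begin{remark}\label{rem:lower}
Let $e_1,\dots,e_n$ be a basis of $V$, let $J=\sum_{i<n}E_{i+1,i}$ be the shift, and let $\cS=\spa\{\id,J,E_{1,n}\}$. This space is connected, because the products $J^iE_{1,n}J^j$ give all matrix units. For $W=F$ and $U=\spa\{e_1,\dots,e_{\lfloor n/2\rfloor}\}$ we have $\partial U=1$ and $\Delta(U)=\lfloor n/2\rfloor$.
\end{remark}

\section{Displacement and operators of small rank}\label{sec:displacement}
In this section $F$ is algebraically closed and $\cS$ is connected. We fix a subspace $U\subseteq V\otimes W$ and put $b=\partial U$.

\begin{definition}
The \emph{displacement} of $T\in\End(V)$ is
\[
\delta(T)=\dim(U+TU)-\dim U=\dim TU-\dim(TU\cap U).
\]
\end{definition}

Thus $\delta(T)$ is the rank of the map $U\to(V\otimes W)/U$ induced by $T$. That map depends linearly on $T$. Consequently, for each $c$ the set $\{T\mid\delta(T)\le c\}$ is Zariski closed and stable under multiplication by scalars.

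The first lemma lowers the rank of an operator $e$ with the help of an endomorphism of its range.

\begin{lemma}\label{lem:resolvent}
Let $e\in\End(V)$ be nonzero, let $K=eV$, and let $g\in\End(K)$. Suppose that $Z\subseteq eU\cap U$ is a subspace with $gZ\subseteq eU$. Let $\lambda$ be an eigenvalue of $g$, and let $r$ be the number of Jordan blocks of $g$ of maximal size among those with eigenvalue $\lambda$. Then there is $e'\in\End(V)$ such that
\[
\rank e'=r\qquad\text{and}\qquad\delta(e')\le\dim eU-\dim Z.
\]
\end{lemma}

\begin{proof}
For $x\in F$ outside the spectrum of $g$, put $e_x=(x-g)^{-1}e$, viewed as an operator on $V$. We have $(x-g)Z\subseteq eU$, so $Z\subseteq e_xU$. Moreover $Z\subseteq U$ and $\dim e_xU=\dim eU$. Therefore
\begin{equation}\label{eq:resolvent}
\delta(e_x)\le\dim eU-\dim Z.
\end{equation}
Let $k$ be the maximal size of a Jordan block with eigenvalue $\lambda$, and let $P\in\End(K)$ be the spectral projection of $g$ at $\lambda$. The rational function $x\mapsto(x-\lambda)^ke_x$ is regular at $\lambda$, with value
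\[
e'=(g-\lambda)^{k-1}Pe.
\]
The bound \eqref{eq:resolvent} is a closed condition that is insensitive to scalars, so it passes to $e'$. Since $e$ maps onto $K$, the rank of $e'$ is the rank of $(g-\lambda)^{k-1}P$, which is $r$.
\end{proof}

To apply this we need an endomorphism $g$ that is not a scalar, together with a large space $Z$. Natural candidates are the maps $ew|_K$ with $w$ a word in $\cS$, but the shortest word giving a nonscalar map may be long. We therefore feed many vectors, one after another, into a single long word. They share the losses, and the shorter subwords do not interfere because they act on $K$ as scalars.

\begin{lemma}\label{lem:stream}
Let $e\in\End(V)$ have rank at least $2$, and let $K=eV$. There are a nonscalar $g\in\End(K)$ and a subspace $Z\subseteq eU\cap U$, of codimension at most $b$ in $eU\cap U$, such that $gZ\subseteq eU$.
\end{lemma}

\begin{proof}
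Put $D=eU\cap U\subseteq K\otimes W$. Every endomorphism of $K$ has the form $eT|_K$ with $T\in\End(V)$. As $\cS$ is connected and $\dim K\ge2$, there is a least $\tau\ge0$ such that $eT|_K$ is nonscalar for some $T\in\cS^\tau$. Fix an integer $\mu>\tau(b+1)$.

We can choose $t_1,\dots,t_\mu\in\cS$ so that all of the maps
\[
g_q=e\,t_{q+\tau}t_{q+\tau-1}\cdots t_{q+1}|_K,\qquad 1\le q\le\mu-\tau,
\]
are nonscalar. (For $\tau=0$ the product is empty.) Indeed, products of $\tau$ elements of $\cS$ span $\cS^\tau$, so for each $q$ this is a nonempty Zariski open condition on $(t_1,\dots,t_\mu)$. Let
\[
Z_q=\{a\in D\mid g_qa\in eU\}.
\]
It suffices to show that some $Z_q$ has codimension at most $b$ in $D$.

Given $\mathbf a=(a_1,\dots,a_\mu)\in D^\mu$, define vectors in $V\otimes W$ by
\[
x_0=0,\qquad x_p=t_px_{p-1}+a_p\quad(1\le p\le\mu).
\]
They depend linearly on $\mathbf a$. Let $\cA$ be the space of those $\mathbf a$ for which every $x_p$ lies in $U$. If $x_{p-1}\in U$, then $x_p\in\cS U$, because $a_p\in U\subseteq\cS U$. So, once the earlier conditions hold, the condition $x_p\in U$ lowers the dimension by at most $b$. Hence
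\begin{equation}\label{eq:Alower}
\dim\cA\ge\mu\dim D-\mu b.
\end{equation}

Now let $1\le q\le\mu-\tau$, and suppose that $\mathbf a\in\cA$ satisfies $a_1=\dots=a_{q-1}=0$. Then
\[
ex_{q+\tau}=g_qa_q+\sum_{p=q+1}^{q+\tau}e\,t_{q+\tau}\cdots t_{p+1}\,a_p.
\]
The left side lies in $eU$. Each product in the sum involves fewer than $\tau$ elements of $\cS$. By the minimality of $\tau$, the corresponding term is a scalar multiple of $a_p$, so it also lies in $eU$. It follows that $a_q\in Z_q$. Filtering $\cA$ by the position of the first nonzero coordinate, we obtain
\begin{equation}\label{eq:Aupper}
\dim\cA\le\sum_{q=1}^{\mu-\tau}\dim Z_q+\tau\dim D.
\end{equation}
By \eqref{eq:Alower}, \eqref{eq:Aupper} and the choice of $\mu$,
\[
\sum_{q=1}^{\mu-\tau}(\dim D-\dim Z_q)\le\mu b<(\mu-\tau)(b+1).
\]
The summands are integers, so one of them is at most $b$.
\end{proof}

\begin{proposition}\label{prop:halving}
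If $e\in\End(V)$ has rank $\rho\ge2$, then there is a nonzero $e'\in\End(V)$ with $\rank e'\le\rho/2$ and $\delta(e')\le\delta(e)+b$.
\end{proposition}

\begin{proof}
Take $g$ and $Z$ from Lemma \ref{lem:stream}. Then
\[
\dim eU-\dim Z\le\dim eU-\dim(eU\cap U)+b=\delta(e)+b.
\]
If $g$ has at least two eigenvalues, let $\lambda$ be one whose generalized eigenspace has dimension at most $\rho/2$. Otherwise let $\lambda$ be the only eigenvalue. In that case the largest Jordan blocks have size at least $2$, since $g$ is not a scalar, and there are at most $\rho/2$ of them. In both cases Lemma \ref{lem:resolvent} applies with $1\le r\le\rho/2$.
\end{proof}

The number of halving steps can be reduced if $\cS$ itself contains a good starting point.

\begin{definition}
For $t\in\cS$ and an eigenvalue $\lambda$ of $t$, count the Jordan blocks of maximal size among those with eigenvalue $\lambda$. We denote by $\kappa(\cS)$ the least of these numbers over all $t$ and $\lambda$. Over a field that is not algebraically closed, $\kappa(\cS)$ is computed after extending scalars to the algebraic closure.
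\end{definition}

\begin{corollary}\label{cor:rankone}
There is an operator $e\in\End(V)$ of rank one such that
\[
\delta(e)\le b\,\min\{\log_2 n,\ 1+\log_2\kappa(\cS)\}.
\]
\end{corollary}

\begin{proof}
We have $\delta(\id)=0$. Starting from $\id$, at most $\log_2 n$ applications of Proposition \ref{prop:halving} lead to rank one, which gives the first bound.

For the second, let $t$ and $\lambda$ attain $\kappa(\cS)$. The space $Z=\{x\in U\mid tx\in U\}$ has codimension at most $b$ in $U$. Lemma \ref{lem:resolvent}, with $e=\id$ and $g=t$, gives an operator of rank $\kappa(\cS)$ and displacement at most $b$. At most $\log_2\kappa(\cS)$ further steps are needed.
\end{proof}

\section{The isoperimetric inequality}\label{sec:inequality}
An operator of rank one is determined by a vector and a functional. We will see that the vector produces an invariant subspace almost contained in $U$, while the functional bounds the dimension of $U$ from above. The displacement controls the gap between the two. The next two lemmas hold over any field, for any connected $\cS$.

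\begin{lemma}\label{lem:inner}
Let $U\subseteq U'\subseteq V\otimes W$ be subspaces with $\cS U\subseteq U'$ and $\dim U'/U\le b$. Given a nonzero $v\in V$, put $E=\{a\in W\mid v\otimes a\in U\}$. Then
\[
\dim\big(U\cap(V\otimes E)\big)\ge n\dim E-(n-1)b.
\]
\end{lemma}

\begin{proof}
The subspace $V\otimes E$ is invariant, so intersecting $U$ and $U'$ with it preserves the hypotheses. We may thus assume that $W=E$.

We construct a basis $v_1=v,v_2,\dots,v_n$ of $V$, writing $V_i=\spa\{v_1,\dots,v_i\}$ and $V_0=0$. For $2\le i\le n$ the space $V_{i-1}$ is not invariant. Let $\pi(i)<i$ be the least index with $\cS v_{\pi(i)}\not\subseteq V_{i-1}$, and choose $s_i\in\cS$ so that $v_i=s_iv_{\pi(i)}$ lies outside $V_{i-1}$. The minimality of $\pi(i)$ gives
\begin{equation}\label{eq:flag}
s_iV_{\pi(i)-1}\subseteq V_{i-1}.
\end{equation}
Consider the spaces of leading coefficients
\[
U_i=\{a\in W\mid v_i\otimes a\in U+V_{i-1}\otimes W\},
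\]
and define $U_i'$ from $U'$ in the same way. Then $\dim U=\sum_i\dim U_i$, and likewise for $U'$. So the nonnegative numbers $b_i=\dim U_i'-\dim U_i$ have sum at most $b$.

Applying $s_i$ and using \eqref{eq:flag}, we get $U_{\pi(i)}\subseteq U_i'$. Therefore
\[
\dim U_i\ge\dim U_{\pi(i)}-b_i\qquad(2\le i\le n).
\]
The sequence $i,\pi(i),\pi(\pi(i)),\dots$ decreases strictly until it reaches $1$, and $U_1=E$. Hence $\dim U_i\ge\dim E-b$ for every $i\ge2$. Summing over $i$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $U\subseteq V\otimes W$ be a subspace and let $b=\partial U$. Given a nonzero $\varphi\in V^*$, put $O=(\varphi\otimes\id)U\subseteq W$. Then
\[
\dim U\le n\dim O+2(n-1)b.
\]
\end{lemma}

\begin{proof}
Put $U'=\cS U$, $O'=(\varphi\otimes\id)U'$ and $m=\dim W$. The annihilators $U'^\perp\subseteq U^\perp\subseteq V^*\otimes W^*$ differ in dimension by $b$, and the transpose of $\cS$ maps the first into the second. The functionals $\psi\in W^*$ with $\varphi\otimes\psi\in U'^\perp$ form the annihilator of $O'$. By Lemma \ref{lem:inner},
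\[
nm-\dim U'\ge n(m-\dim O')-(n-1)b.
\]
It remains to use $\dim U'=\dim U+b$ and $\dim O'\le\dim O+b$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $F$ be a perfect field, let $\dim V=n\ge 2$, and let $\cS\subseteq\End(V)$ be connected. For every finite-dimensional $W$ and every subspace $U\subseteq V\otimes W$,
\[
\Delta(U)\le n(4+\log_2 n)\,\partial U
\qquad\text{and}\qquad
\Delta(U)\le n\big(5+\log_2\kappa(\cS)\big)\,\partial U.
\]
\end{theorem}

\begin{proof}
Let $b=\partial U$, and suppose first that $F$ is algebraically closed. Write the operator from Corollary \ref{cor:rankone} as $e(x)=\varphi(x)v$, and define $E$ and $O$ as in Lemmas \ref{lem:inner} and \ref{lem:outer}. Then $eU=v\otimes O$ and $eU\cap U=v\otimes(O\cap E)$, so
\[
\dim O-\dim E\le\delta(e).
\]
The two lemmas give
\begin{align*}
d(U,V\otimes E)&=\dim U+n\dim E-2\dim\big(U\cap(V\otimes E)\big)\\
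&\le n(\dim O-\dim E)+4(n-1)b\\
&\le n\,\delta(e)+4nb.
\end{align*}
Both inequalities now follow from Corollary \ref{cor:rankone}.

For a general perfect field, denote extension of scalars to the algebraic closure by a bar. It does not change $\partial U$, so we only have to check that it does not change $\Delta(U)$. For $W_0\subseteq\overline W$ put
\[
f(W_0)=d(\overline U,\overline V\otimes W_0)=\dim U+n\dim W_0-2\dim\big(\overline U\cap(\overline V\otimes W_0)\big).
\]
The dimension formula shows that
\[
f(W_0+W_1)+f(W_0\cap W_1)\le f(W_0)+f(W_1).
\]
Thus the sum of two minimizers of $f$ is a minimizer, and there is a unique largest one. It is stable under $\operatorname{Gal}(\overline F/F)$, because $f$ is Galois invariant. Since $F$ is perfect, it is defined over $F$.
\end{proof}

\begin{remark}\label{rem:linear}
If some element of $\cS$ has an eigenvalue of geometric multiplicity one, then $\kappa(\cS)=1$ and Theorem \ref{thm:main} reads $\Delta(U)\le5n\,\partial U$. By the Perron--Frobenius theorem, this covers every generating set of $M_n(\mathbb R)$ that consists of entrywise nonnegative matrices. It also covers the space in Remark \ref{rem:lower}. So for spaces with $\kappa(\cS)=1$, and more generally with $\kappa(\cS)$ bounded, the optimal coefficient has order exactly $n$.
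\end{remark}

\section{Commutators and products}\label{sec:applications}
In this section $F$ is perfect, $\cS\subseteq\End(V)$ is connected, and we abbreviate $\alpha(n)=n(4+\log_2 n)$. The first consequence passes from the generators to the whole algebra.

\begin{corollary}
For every subspace $U\subseteq V\otimes W$ and every $T\in\End(V)$,
\[
\dim(U+TU)-\dim U\le\alpha(n)\,\partial U.
\]
\end{corollary}

\begin{proof}
Let $U_0$ be an invariant subspace nearest to $U$, and let $C$ be a complement of $U\cap U_0$ in $U$. Then $U+TU\subseteq U+U_0+TC$. The dimension of the latter space exceeds that of $U$ by at most $\dim U_0/(U\cap U_0)+\dim C=\Delta(U)$.
\end{proof}

Next we obtain a version of Schur's lemma that is stable in the rank metric.

\begin{corollary}
Let $\Phi\colon V\otimes W\to V\otimes W'$ be a linear map, where $W$ and $W'$ are finite-dimensional. Suppose that the ranges of the commutators $s\Phi-\Phi s$, for $s\in\cS$, span a space of dimension $r$. Then there is a linear map $\Phi_0\colon W\to W'$ such that
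\[
\rank(\Phi-\id\otimes\Phi_0)\le\alpha(n)\,r.
\]
\end{corollary}

\begin{proof}
Let $U\subseteq V\otimes(W\oplus W')$ be the graph of $\Phi$. From
\[
s(x,\Phi x)=(sx,\Phi sx)+\big(0,(s\Phi-\Phi s)x\big)
\]
we see that $\partial U\le r$. By Theorem \ref{thm:main} there is $U_0=V\otimes W_0$ such that the codimensions $d_1$ and $d_2$ of $U\cap U_0$ in $U$ and in $U_0$, respectively, satisfy $d_1+d_2\le\alpha(n)r$.

Put $W_2=W_0\cap(0\oplus W')$. The space $V\otimes W_2$ meets $U$ trivially, so $n\dim W_2\le d_2$. A complement $W_1$ of $W_2$ in $W_0$ projects injectively to $W$, and hence lies in the graph of some $\Phi_0\colon W\to W'$. Since $V\otimes W_1$ has codimension at most $d_2$ in $U_0$, the space $U\cap(V\otimes W_1)$ has codimension at most $d_1+d_2$ in $U$. On its projection to $V\otimes W$, the maps $\Phi$ and $\id\otimes\Phi_0$ agree.
\end{proof}

Finally we consider the analog of the Cartesian product of two graphs. The result says that a product of two connected quantum graphs expands as well as a grid, up to a logarithmic factor.

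\begin{corollary}
Let $\dim W=m\ge2$ and let $\cT\subseteq\End(W)$ be connected. Suppose that a subspace $U\subseteq V\otimes W$ gains $b$ dimensions under $\cS\otimes\id+\id\otimes\cT$. Then
\[
\min\{\dim U,\codim U\}\le\big(2\alpha(n)+\alpha(m)\big)\,b.
\]
\end{corollary}

\begin{proof}
Applying Theorem \ref{thm:main} in each factor, we find $W_0\subseteq W$ and $V_0\subseteq V$ with
\[
d(U,V\otimes W_0)\le\alpha(n)b\qquad\text{and}\qquad d(U,V_0\otimes W)\le\alpha(m)b.
\]
Put $p=\dim V_0$ and $q=\dim W_0$. Then
\[
d(V\otimes W_0,V_0\otimes W)=(n-p)q+p(m-q)\ge n\min\{q,m-q\}.
\]
The right side is the distance from $V\otimes W_0$ to the nearer of $0$ and $V\otimes W$. The claim follows from the triangle inequality.
\end{proof}

We close with what remains open. Let $C(n)$ be the least constant such that $\Delta(U)\le C(n)\,\partial U$ for all connected $\cS$ in dimension $n$ over a given perfect field, all $W$ and all $U$. Remark \ref{rem:lower} and Theorem \ref{thm:main} give
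\[
\lfloor n/2\rfloor\le C(n)\le n(4+\log_2 n).
\]
This determines the exponent of $C(n)$, but not its exact order. The logarithm enters only through the number of times Proposition \ref{prop:halving} is applied. It would disappear if Corollary \ref{cor:rankone} held with $\delta(e)=O(b)$, as it does under the hypothesis of Remark \ref{rem:linear}. For the length problem, the corresponding logarithm in \cite{Shitov} was removed in \cite{VGSA} by combining left and right multiplication. A general subspace of $V\otimes W$ has small boundary on one side only, and we do not know how to adapt that argument to it.

\end{document}
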